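# Tight update-time bounds for non-adaptive turnstile streaming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsen, Nelson and Nguyễn (STOC 2015) asked whether turnstile heavy hitters need about $\log n$ time per update, and whether failure probability $\delta$ must cost a factor $\log(1/\delta)$ in update time. We answer both questions in their model of non-adaptive cell-probe algorithms. With $S$ words of memory, for any sufficiently large polylogarithmic $S$, the optimal update time for point query and $\ell_2$ estimation is
$$\Theta\Big(1+\min\Big\{\frac{\log(1/\delta)}{\log S},\ \sqrt{\frac{\log n}{\log S}}\Big\}\Big).$$
For finding a heavy hitter it is $\Theta(\sqrt{\log n/\log S})$, even for constant $\delta$. For linear sketches the square root disappears, and CountSketch is optimal. The proofs extend the entropy bound and the random design of Gandikota, Grigorescu, Jaggi and Zhou for sparse group testing.

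## 1. Introduction

### 1.1 Model

We use the model of [LNN]. A vector $v\in\mathbb Z^n$, initially zero, receives updates $v_i\leftarrow v_i+\Delta$. The stream length and each $|\Delta|$ are at most $n^c$, for a fixed $c\ge2$. The memory has $S$ cells of $w=\Theta(\log n)$ bits, each large enough for an index or a counter. Coins are tossed before the stream and can be read for free.

An algorithm is **non-adaptive with update time $t$** if, once the coins are fixed, every update to index $i$ reads and writes only a fixed set $N(i)$ of at most $t$ cells. Here $1\le t\le S$. Queries are unrestricted. The failure probability is $\delta$ if, on every fixed stream, each query is wrong with probability at most $\delta$.

The algorithm is a **linear sketch** if, in addition, each cell holds an element of an abelian group of order at most $2^w$, and the memory is a homomorphic image of $v$. This allows modular arithmetic and several counters per cell.

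The problems are:

- **Point query:** given $i$, return $v_i\pm\|v\|_1/4$.
- **Heavy hitter:** return $i$ with $|v_i|\ge\|v\|_\infty-\|v\|_1/4$.
- **Norm estimation:** return $\|v\|_p\pm\|v\|_q/4$, where $1\le q\le p\le\infty$. The case $p=q=2$ is $\ell_2$ estimation.
- **Entropy estimation:** approximate the entropy of $|v|/\|v\|_1$ within a factor 2.

Any constant in $(0,1/2)$ could replace $1/4$. The paper [LNN] writes $1/2$, but at that exact value half the coordinate sum answers every point query.

Logarithms are base 2 and $n$ is sufficiently large. Implied constants may depend on the constants of the model.

### 1.2 Previous results

Put $\lambda=\log(2+S/t)$. For $\delta\ge n^{-O(1)}$, Larsen, Nelson and Nguyễn [LNN] proved
$$t=\Omega\Big(\frac{\log(1/\delta)}{\sqrt{\lambda\log n}}\Big)$$
for point query, norms and entropy. For heavy hitter they proved
$$t=\Omega\Big(\min\Big\{\sqrt{\frac{\log(1/\delta)}{\lambda}},\ \frac{\log(1/\delta)}{\sqrt{\lambda\log t}}\Big\}\Big).$$
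The first bound is trivial when $\delta\ge2^{-\sqrt{\log n}}$, and the second when $\delta$ is constant. For deterministic algorithms they obtained $\Omega(\log n/\lambda)$.

To my knowledge these remain the best randomized bounds, even for linear sketches with arbitrary decoders. Nelson and Nguyễn [NN] proved sparsity bounds for matrices with prescribed geometry, such as incoherent, Johnson–Lindenstrauss and RIP matrices.

The fastest known non-adaptive algorithms are linear sketches [CCF, CM, TZ, LNNT]. In polylogarithmic space, CountSketch with wide rows gives $t=O(\log n/\log\log n)$ for $\delta=n^{-O(1)}$. This is the square of the lower bound. Alman and Yu [AY] went below that lower bound, to $O(\log^{0.187}n)$ probes, using *adaptive* updates.

### 1.3 New results

Throughout, $\delta\le1/3$. Both lower bounds below hold for streams of $\pm1$ updates.

**Theorem 1 (all non-adaptive algorithms).** Point query, norm estimation and entropy estimation require
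$$t=\Omega\Big(\min\Big\{\frac{\log(1/\delta)}{\lambda},\ \sqrt{\frac{\log n}{\lambda}}\Big\}\Big).$$
Heavy hitter requires $t=\Omega(\sqrt{\log n/\lambda})$, even for $\delta=1/3$.

For example, if $\delta\ge2^{-\sqrt{\log n}}$ and $S=O(\log(1/\delta))$, then $t=\Omega(\log(1/\delta))$. Independent repetition is therefore optimal in this range.

**Theorem 2 (a faster algorithm).** Let $\log^5n\le S\le2^{(\log n)^{1/4}}$, and let $A$ be an integer matrix with $O(\log n)$ rows. For any constant $c'$, a non-adaptive algorithm with $S$ cells can report $Av$ exactly, with failure probability $n^{-c'}$. Its update time is

- (a) $O(\sqrt{\log n/\log S})$ if the entries of $A$ lie in $\{0,\pm1\}$;
- (b) $O(\sqrt{\log n\log\log n})$ if they are polynomially bounded.

For linear sketches we also track the accuracy. A *$k$-point query* has error $\|v\|_1/(4k)$. The *$k$-heavy hitters* problem asks for a list containing every $i$ with $|v_i|\ge\|v\|_1/(2k)$ and no $i$ with $|v_i|<\|v\|_1/(4k)$.

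**Theorem 3 (linear sketches).** For $1\le k\le n$, a linear sketch for $k$-point query satisfies
$$t\log\Big(2+\frac S{kt}\Big)=\Omega\big(\min\{\log(1/\delta),\ \log(n/k)\}\big).$$
The same holds, with $k=1$, for norms and entropy. For $k$-heavy hitters, and for heavy hitter with $k=1$, the right side is $\Omega(\log(n/k))$ even for $\delta=1/3$.

In particular, a linear $k$-heavy hitters sketch with $O(k\log(n/k))$ cells has update time $\Omega(\log(n/k))$.

**Corollary 4.** For $\log^5n\le S\le2^{(\log n)^{1/4}}$ and $n^{-O(1)}\le\delta\le1/3$, the optimal update times are as follows, up to constant factors.

| | Non-adaptive algorithms | Linear sketches |
|---|---|---|
| Point query, $\ell_2$ estimation | $1+\min\Big\{\frac{\log(1/\delta)}{\log S},\sqrt{\frac{\log n}{\log S}}\Big\}$ | $1+\frac{\log(1/\delta)}{\log S}$ |
| Heavy hitter | $\sqrt{\frac{\log n}{\log S}}$ | $\frac{\log n}{\log S}$ |

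### 1.4 Ideas and their sources

Gandikota, Grigorescu, Jaggi and Zhou [GGJZ] study group testing with $k$ defectives, $S$ tests, and at most $t$ tests per item. Their key observation is that sparsity limits the entropy of the outcomes to about $kt\log(S/kt)$. Fano's inequality then gives $S\ge kt(n/k)^{\Omega(1/t)}$.

The sets $N(i)$ form such a design, and the set of cells touched by $k$ items is its outcome vector. The obstacle is that a cell holds $\log n$ bits, enough to name an item. Section 2 constructs noise under which the *contents* of the touched cells obey the same information bound, up to a constant, as their *addresses*.

The square root has a simple explanation. About $t$ consecutive random indices share one probe set with probability roughly $S^{-t^2}$. If $t^2\log S\ll\log n$, a polynomial-length stream forces this event often, and the linear bound survives (Section 4). Otherwise, a random sparse design like that of [GGJZ] can hold pending updates without overflowing (Section 5).

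Several other ingredients have precedents:

- Geometric scales come from space lower bounds [DIPW, JST] and are also used in [LNN].
- The entropy inequality for sums is due to Kaimanovich and Vershik [KV].
- Inserting random blocks and then cancelling them follows Hosseini, Lovett and Yaroslavtsev [HLY]; see also [LNW, KP].
- Extracting fair bits to smooth a sum is the Bernoulli-part method from local limit theory.
- Double buffering, and treating a batch as a matrix product, come from [AY]. The stash comes from [KMW].

## 2. An entropy inequality

All random variables in this section are finitely supported, and all summands are independent. Fix a homomorphism $\phi$ from $\mathbb Z^n$ to an abelian group, and a random group element $D$. Define
$$F(Z)=I(Z;\phi(Z)+D)=H(\phi(Z)+D)-H(D),$$
$$F(X\mid Z)=F(X+Z)-F(Z)=I(X;\phi(X+Z)+D).$$
Thus $F(X\mid Z)$ is the information revealed about $X$ in the presence of *noise* $Z$. It depends only on the laws of $X$ and $Z$.

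Data processing and the definition give
$$0\le F(X\mid Y+Z)\le F(X\mid Z),\qquad F(X+Y\mid Z)=F(Y\mid Z)+F(X\mid Y+Z).\tag{1}$$
In particular $F(X\mid Z)\le F(X+Y\mid Z)$, and hence
$$F(X+Y\mid Z)\le F(X\mid Z)+F(Y\mid Z),\qquad F(X\mid Z)\le F(X\mid Y)+F(Y\mid Z).\tag{2}$$

Suppose $Y$ is a sum of independent vectors, at least $q$ of which have the law of $X$. Then
$$F(X\mid Y+Z)\le F(Y\mid Z)/q.\tag{3}$$
To see this, expand $F(Y\mid Z)$ one summand at a time using (1). Every term is nonnegative, and each copy of $X$ contributes at least $F(X\mid Y+Z)$.

Finally, give $X$ a *label* $a=a(X)$ taking at most $K$ values. Let $X^a$ denote $X$ conditioned on label $a$. The chain rule gives
$$\mathbb E_aF(X^a\mid Z)\le F(X\mid Z)\le\log K+\mathbb E_aF(X^a\mid Z).\tag{4}$$

For an integer $Q\ge2$, define the following vectors.

- $X_j$ has the law of $Q^{2j}X$, and $X_j^a$ has the law of $Q^{2j}X^a$.
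- $Y_j^a=\sum_{0\le l<j}X_l^a$.
- $Z_j$ is the sum, over $0\le l<j$, of $Q^{j-l}$ independent copies of $X_l$.

The noise $Z_j$ does not depend on the labelling. This matters because the labels will depend on the algorithm's coins.

**Lemma 5.** For every $L\ge1$,
$$\sum_{j=0}^{L-1}F(X_j\mid Z_j)\le L\log K+\max_aF(Y_L^a)+\frac4QF(Z_L).$$

*Proof.* By (2),
$$F(X_j^a\mid Z_j)\le F(X_j^a\mid Y_j^a)+\sum_{l<j}F(X_l^a\mid Z_j).$$
Average over $a$ and use both sides of (4):
$$F(X_j\mid Z_j)\le\log K+\mathbb E_a\big[F(Y_{j+1}^a)-F(Y_j^a)\big]+\sum_{l<j}F(X_l\mid Z_j).$$
The last sum is empty for $j=0$. For $j\ge1$, we obtain $Z_j$ from $Z_{j-1}$ by adding independent vectors. These include at least $Q^{j-l}/2$ copies of $X_l$ for each $l<j$. By (3),
$$\sum_{l<j}F(X_l\mid Z_j)\le\sum_{r\ge1}\frac2{Q^r}\big[F(Z_j)-F(Z_{j-1})\big]\le\frac4Q\big[F(Z_j)-F(Z_{j-1})\big].$$
Now sum over $j$. Both differences telescope, $F(0)=0$, and $F(Z_{L-1})\le F(Z_L)$. ∎

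## 3. The hard distribution and linear sketches

Identify $[k]\times[m]$ with a subset of $[n]$, viewed as $k$ groups of $m$ indices. Let $\theta_1,\dots,\theta_k$ be independent and uniform in $[m]$. For an integer $b\ge1$, put
$$X=b\sum_{u=1}^ke_{(u,\theta_u)}.$$
Take $Q\ge1000$. The hard vector at scale $j$ is
$$v=X_j+Z_j+\eta.$$
Here either $\eta=0$, or $k=1$ and $\eta\in[0,b/\nu^2]^m$ for some $\nu\ge\max\{m,1000\}$.

Set $\mu=\infty$ for the two heavy hitter problems, and $\mu=1/(3\delta)$ for the others.

**Lemma 6.** Suppose $m\le\mu$. Run the algorithm on a random stream that is independent of its coins and has sum $v$. If a random variable $\mathcal O$ determines the coins and the final memory state, then
$$I(X_j;\mathcal O)\ge k\big(\tfrac23\log m-1\big).$$

*Proof.* Let $h=bQ^{2j}$. The noise $Z_j+\eta$ is nonnegative and has mass at most $h/100$ in each group. Correct answers determine $\theta_u$ as follows. For problems with $k=1$ we write $\theta=\theta_1$.

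- *Point query.* The error is at most $0.26h$. So $\theta_u$ is the only index of group $u$ whose estimate exceeds $h/2$.
- *Either heavy hitter problem.* The only valid output is the support of $X$.
- *Norms.* For each $i$, update a copy of the memory to represent $v-he_i$, and query it. The answer is at most $0.02h$ if $i=\theta$, and at least $h-2.01h/4$ otherwise.
- *Entropy.* Query $v+he_i$ instead. If $i\ne\theta$, all probabilities are at most $0.505$, so the entropy exceeds $0.9$. If $i=\theta$, use that $\psi(x)=x\log(1/x)$ is subadditive, and increasing on $[0,1/e]$. The entropy is at most
$$\log1.005+\sum_{r\ge1}Q^r\psi(Q^{-2r})+m\psi(\nu^{-2})<0.1,$$
where the last term is absent if $\eta=0$. A factor-2 approximation separates the cases.

Each $\theta_u$ needs at most $m$ queries, and only one for the heavy hitter problems. So it is recovered from $\mathcal O$ with probability at least $2/3$. Fano's inequality gives $H(\theta_u\mid\mathcal O)\le1+\frac13\log m$. Sum over $u$ and subtract from $H(X_j)=k\log m$. ∎

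**Proof of Theorem 3.** Write $\lambda_k=\log(2+S/(kt))$. Take $b=1$, $\eta=0$, and
$$m=\lfloor\min\{\mu,n/k\}\rfloor,\qquad Q=\max\{1000,\lceil S/(kt)\rceil\},\qquad L=\Big\lfloor\frac{\log n}{2\log Q}\Big\rfloor.$$
If $L=0$, then $\lambda_k=\Omega(\log n)$ and there is nothing to prove. Otherwise $w/L=O(\lambda_k)$. For $j<L$, all streams used in Lemma 6 need at most $n^2$ unit updates.

Fix the coins. Let $\phi$ be the sketch and let $D=0$. Label $X$ by its group testing outcome
$$a=\bigcup_uN(u,\theta_u).$$
This is a set of at most $kt$ cells, so
$$\log K\le\log\binom{S+kt}{kt}=O(kt\lambda_k).$$
The sketch of $Y_L^a$ vanishes outside $a$, so $F(Y_L^a)\le ktw$. Also $F(Z_L)\le Sw\le Qktw$. Lemma 5 gives
$$\frac1L\sum_{j<L}F(X_j\mid Z_j)\le O(kt\lambda_k)+\frac{5ktw}L=O(kt\lambda_k).$$
Average over the coins and apply Lemma 6. This yields $\log m=O(t\lambda_k)$. Since $t\lambda_k\ge1$, additive constants are absorbed, and the theorem follows. ∎

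## 4. All non-adaptive algorithms

We prove Theorem 1. A random prefix will turn an arbitrary algorithm into an additive noise channel, to which Lemma 5 applies.

Take $k=1$ and
$$\nu=\lfloor n^{1/32}\rfloor,\qquad W=\Big\lceil\frac{tw}{\log\nu}\Big\rceil+32=O(t),\qquad m=\lfloor\min\{\mu,\nu^{1/W}\}\rfloor.$$
It suffices to prove
$$\log m=O(t\lambda).\tag{5}$$
Indeed, (5) implies that $\log\mu=O(t\lambda)$ or $\log n=O(t^2\lambda)$.

Set
$$b=\nu^7,\qquad Q=\max\{1000,\lceil S/t\rceil\},\qquad L=\Big\lfloor\frac{\log\nu}{2\log Q}\Big\rfloor.$$
If $L=0$, then $\lambda=\Omega(\log n)$ and (5) is immediate. So assume $L\ge1$, which gives $w/L=O(\lambda)$. The vectors $Z_L$ and $Y_L^a$ take values in the box
$$\mathcal C=\{0,\dots,\nu^8-1\}^m.$$

### 4.1 The prefix

The prefix inserts independent random vectors $U_0,U_1,\dots$, called *blocks*. Each is fed as unit updates in a fixed order.

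- The *global* block $U_0$ is uniform on $\{0,\dots,\nu^9-1\}^m$.
- For every $W$-element set $T\subseteq[m]$ there are $\nu^{28}$ *local* blocks. Each is uniform on $\{0,\dots,\nu-1\}^T$ and zero outside $T$.

There are at most $m^W\le\nu$ sets $T$. If there are any, then $W\le m\le\nu$. So the prefix has length at most $\nu^{10}+\nu^{31}$.

Fix the coins. The *fibre* of a block is the set of its values that take the actual memory state before it to the actual state after it. For every possible fibre of a local block, fix a partition into pairs and at most one singleton.

Let $\Pi$ record the coins, the state after each block, and the pair or singleton containing each local block. For fixed coins, each event $\Pi=\pi$ is a product set in the block values. Hence, **given $\Pi$, the blocks are independent**. The global block is uniform on its fibre, and each local block is uniform on its pair or singleton.

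Call $T$ *monochromatic* if all its indices have the same probe set. Given the coins and the preceding state, a block on such a set has at most $2^{tw}$ fibres. It therefore lands in a singleton with probability at most $2^{tw}\nu^{-W}\le\nu^{-32}$.

Call $\pi$ *good* if this happens for no block on a monochromatic set. There are at most $\nu^{29}$ local blocks, so
$$\Pr[\Pi\text{ is not good}]\le\nu^{-3}.\tag{6}$$

### 4.2 The channel

Let $\eta$ be independent and uniform on $\{0,\dots,\nu^5-1\}^m$, and put
$$D=\eta-\sum_rU_r.$$
Let $F_\pi$ be the functional of Section 2 with $\phi$ the identity and $D$ conditioned on $\Pi=\pi$. We draw $X_j$ and $Z_j$ independently of $(\Pi,D)$.

Given $\Pi$ and the vector $X_j+Z_j+D$, we can continue the algorithm from the end of the prefix by feeding it that vector. The whole stream is independent of the coins and has sum $X_j+Z_j+\eta$. Its length, including the extra updates in Lemma 6, is at most $n$. So for each $j<L$, Lemma 6 gives
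$$\mathbb E_\pi F_\pi(X_j\mid Z_j)\ge\tfrac23\log m-1.\tag{7}$$

Next, given $\Pi$, the vector $D+U_0$ is independent of $U_0$. By data processing,
$$\mathbb E_\pi F_\pi(Z_L)\le I(Z_L;Z_L-U_0\mid\Pi)\le H(Z_L-U_0)-H(U_0\mid\Pi).$$
The first entropy is at most $m\log(\nu^9+\nu^8)\le9m\log\nu+2$. The conditional law of $U_0$ depends only on the coins and the state just after it. So the second entropy is at least $9m\log\nu-Sw$. Therefore
$$\mathbb E_\pi F_\pi(Z_L)\le Sw+2.\tag{8}$$

It remains to replace the bound $F(Y_L^a)\le tw$, which used linearity.

**Lemma 7.** For every good $\pi$, the set $[m]$ has a partition into at most $\binom{S+t}t(W\ln m+2)$ parts with the following property. For each part $P$, every random $Z\in\mathcal C$ that vanishes outside $P$ satisfies $F_\pi(Z)=O(W\log\nu)$.

*Proof.* Condition on $\Pi=\pi$ throughout.

*Step 1: a pivot for each monochromatic set.* Each block on a monochromatic set $T$ has the form $U_r=u_r+\xi_rz_r$. Here the $\xi_r$ are independent fair bits, $u_r$ and $z_r$ are fixed, and $z_r\ne0$ is supported in $T$. Order each pair so that the first nonzero coordinate of $z_r$ is positive.

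There are at most $W\nu\le\nu^2$ choices for the position and value of this coordinate. Hence there are an index $p(T)\in T$, an integer $1\le q(T)<\nu$, and a set $\mathcal R(T)$ of exactly $\nu^{26}$ blocks on $T$ such that
$$(z_r)_{p(T)}=q(T)\qquad\text{for all }r\in\mathcal R(T).$$

*Step 2: the partition.* Split $[m]$ into at most $\binom{S+t}t$ classes according to $N(i)$, and treat each class separately.

Suppose $\ell\ge W$ indices of the class remain. Map each $W$-subset $T$ of these indices to $T\setminus\{p(T)\}$. Some set $J$ of size $W-1$ has at least
$$\binom\ell W\Big/\binom\ell{W-1}=\frac{\ell-W+1}W$$
preimages. Create and remove the part
$$P=\{i\notin J:\ i\text{ remains and }p(J\cup\{i\})=i\}.$$
Each round multiplies $\ell-W+1$ by at most $1-1/W$. After at most $W\ln m+1$ rounds, fewer than $W$ indices remain. They form one last part, on which $F_\pi(Z)\le H(Z)\le8W\log\nu$.

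*Step 3: the information bound.* Take any other part $P$, with its set $J$, and let $Z\in\mathcal C$ vanish outside $P$. Put
$$D'=\eta_P-\sum_{i\in P}\ \sum_{r\in\mathcal R(J\cup\{i\})}\xi_rz_r.$$
This vector is supported on $P\cup J$, and $D-D'$ is independent of it. Therefore
$$F_\pi(Z)\le I(Z;Z+D')\le H(D'_J)+I(Z;Z+D'_P).$$
Each coordinate of $D'_J$ is an integer of absolute value at most $\nu^{28}$. So $H(D'_J)\le29W\log\nu$.

The coordinates of $D'_P$ are independent. Each has the form $\eta_i-q_i\beta_i$, where $1\le q_i<\nu$ and $\beta_i\sim\mathrm{Bin}(\nu^{26},1/2)$. Shifting this variable by 1 changes its law by at most $\nu^{-5}$ in total variation. Shifting it by $q_i$ changes its law by at most the largest binomial probability, by unimodality. That probability is at most $\nu^{-13}$.

Any shift $0\le x<\nu^8$ is a sum of fewer than $\nu^8$ shifts by $q_i$ and fewer than $\nu$ shifts by 1. It therefore changes the law by at most $2\nu^{-4}$. Summing over coordinates, $z+D'_P$ is within $2\nu^{-3}$ of $D'_P$ for every value $z$ of $Z$.

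We can thus couple $V=Z+D'_P$ with a vector $V'$ independent of $Z$, so that $\Pr[V\ne V']\le2\nu^{-3}$. Let $\chi$ indicate the event $V\ne V'$. Then
$$I(Z;V)\le I(Z;V,\chi\mid V')\le1+\Pr[\chi=1]\log|\mathcal C|\le1+16\nu^{-2}\log\nu\le2.\qquad∎$$

### 4.3 Completing the proof

For good $\pi$, label $X=be_\theta$ by the part containing $\theta$. Then $Y_L^a$ vanishes outside part $a$. Lemmas 5 and 7 give
$$\frac1L\sum_{j<L}F_\pi(X_j\mid Z_j)\le O(t\lambda)+\log(W\ln m+2)+\frac{O(W\log\nu)}L+\frac{4F_\pi(Z_L)}{QL}.$$
For other $\pi$, the left side is at most $\log m$.

Average over $\pi$, using (6), (7), (8), $S/Q\le t$ and $w/L=O(\lambda)$. We obtain
$$\tfrac23\log m-1\le O(t\lambda)+\log(W\ln m+2)+\nu^{-3}\log m.$$
Since $\log(W\ln m+2)\le O(t)+\frac13\log m$, this proves (5) and Theorem 1. ∎

## 5. The algorithm

The algorithm buffers updates and processes them in batches. It cannot choose which piece of pending work to do next, since its probes are fixed by the arriving index. Instead, each index is assigned random tasks in advance, and performs them if they happen to be ready. Repeated indices are merged, so the buffer fills only when indices with fresh random tasks arrive.

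Let $R=O(w)$ be the number of rows of $A$. We work modulo a power of two with $O(w)$ bits, large enough to determine $Av$. A global array $y$ holds $R$ counters, initially zero. In this section $t$ is a parameter, and the update time will be $O(t)$.

### 5.1 Pages and flush programs

A *page* has $B$ slots and some workspace. A slot is empty or holds a pair $(i,x)$.

A *flush program* consists of $g$ tasks divided into three phases. Each task accesses a fixed set of $O(t)$ cells in the page and in $y$. It changes $y$ only by adding amounts computed from the page. Running each task once, phase by phase and in any order within a phase, must empty the slots and add $\sum xAe_i$ to $y$, where the sum is over the page's pairs. Flushes of different pages can therefore be interleaved.

Call the program *efficient* if a page occupies $O(w)$ cells and
$$t\le B\le w,\qquad B\ge12g\ln(24g).$$

**Lemma 8.** An efficient flush program exists in each of these cases:

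- (a) $A$ has entries in $\{0,\pm1\}$, and $\log^{3/8}n\le t\le\sqrt w$;
- (b) $A$ has polynomially bounded entries, and $t=\lceil C\sqrt{w\log w}\rceil$ for a large constant $C$.

*Proof.* For (b), take $B=t$. Phase 1 has $\lceil R/t\rceil$ tasks, each applying all the slots to at most $t$ counters. One task in phase 2 empties the slots, and phase 3 is empty. For large $C$, this is efficient.

For (a), put $s=\lceil\sqrt{w/t}\rceil$ and $B=st$. Then $t/s=\Omega(w^{1/16})$. Split the slots into $s$ groups of $t$, and the rows into $s$ bands of $O(w/s)$ rows. Split each value $x$ into $s$ digits of $O(w/s)$ bits. Empty slots count as zero.

*Phase 1* has one task per group. It reads and empties the group's slots and writes $2s$ packed records. For each band, one record holds the group's $t$ columns of $A$ restricted to that band. For each digit position, one record holds the group's $t$ digits in that position. Each record has $O(tw/s)$ bits and occupies $O(t/s)$ cells.

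*Phase 2* has one task per pair of a band and a digit position. It reads the two relevant records of every group, which take $O(t)$ cells in total. For each row of the band, it writes the sum over all slots of the matrix entry times the digit. There are $O(w/s)$ sums, each of $O(w/s+\log B)=O(w/s)$ bits. Packed in row order, they occupy $O(w/s^2+1)=O(t)$ cells.

*Phase 3* cuts each band into runs of at most $t$ consecutive rows, with one task per run. For each of the $s$ digit positions, the task reads the run's sums from $O(t/s)$ cells. It combines them with their place values and adds the results to $y$.

Each flush overwrites the workspace, so no clearing is needed. There are $g=O(s^2+R/t)=O(s^2)$ tasks, and a page occupies $O(s^2t)=O(w)$ cells. Since $B/g=\Omega(w^{1/16})$ and $B=O(w^{3/4})$, the program is efficient. ∎

### 5.2 The data structure

**Lemma 9.** For every constant $c'$ there is a constant $C\ge1$ with the following property. Let $\log^5n\le S\le2^{(\log n)^{1/4}}$ and $t\ge C\sqrt{\log n/\log S}$. If $A$ has an efficient flush program, then $Av$ can be maintained non-adaptively with $S$ cells, update time $O(t)$, and failure probability $n^{-c'}$.

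*Proof.* Put $d=\lfloor S^{1/4}\rfloor$ and $M=3Bd^3$. Note that $d=\omega(\log n)$.

**Epochs.** Divide the stream into epochs $e=1,2,\dots$. An epoch ends with the update that brings its number of distinct indices to $M$. The epochs depend only on the stream.

**Memory.** There are two identical banks. In epoch $e$, bank $e\bmod2$ *receives* and the other *drains*. Each bank has

- $12d^3$ main pages, containing $4M$ slots in total;
- $d^2$ overflow pages;
- one stash page.

Every page has a header of $O(1)$ cells. It holds a bitmap of completed tasks, initially clear, and a stamp, initially 0. A page of the receiving bank is *open* in epoch $e$ if its stamp is $e-1$.

Two control cells hold $e$ and the number of distinct indices seen in the epoch. The total space is $O(d^3w)=o(S)$.

**Coins.** Each index $i$ receives the following independent uniform choices, used in both banks:

- $t$ main slots and $t$ overflow slots, drawn with replacement;
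- one (page, task) pair among the main pages;
- one (page, task) pair among the overflow and stash pages.

The *candidates* of $i$ are its main slots, then its overflow slots, then the first $t$ stash slots.

**Update $(i,\Delta)$.**

1. Consider each of $i$'s two (page, task) pairs in the draining bank. Run and mark the task if the page's stamp is not $e$, the task is unmarked, and all tasks of earlier phases are marked. If all tasks of the page are now marked, clear its bitmap and set its stamp to $e$.
2. Examine the candidates of $i$ in open pages of the receiving bank. If one holds $i$, add $\Delta$ to its value. Otherwise put $(i,\Delta)$ in the first empty one and increase the distinct-index count. If none is empty, the algorithm fails.
3. If the count has reached $M$, reset it and increase $e$.

The algorithm probes every cell that these steps could use, in both banks, whether or not it is needed. These $O(t)$ cells depend only on $i$ and the coins. So the algorithm is non-adaptive.

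**Correctness until a failure.** At the start of an epoch, every open page is empty and has a clear bitmap. Thus step 2 detects first occurrences exactly, and no page receives updates during a partial flush. Completing one flush of every page, starting from its bitmap, would therefore give $y=Av$. A query does this on a private copy of the memory.

**Most pages are open.** Fix the stream. Until a failure, the headers are determined by the stream and the task choices. In particular, they do not depend on the slot choices. We analyze this header process, and the placement process it defines in each epoch.

Consider a complete epoch. Divide its $M$ first occurrences into three consecutive groups of $Bd^3$. Their task choices are independent, since the indices are distinct. Call a draining page *lucky* if each of its tasks is drawn in each of the three groups. A lucky page completes its flush, whatever its initial bitmap, and is open in the next epoch.

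A given overflow or stash task is missed by a given group with probability at most
$$\exp\Big(-\frac{Bd^3}{(d^2+1)g}\Big)\le\exp(-6d).$$
So all overflow and stash pages are lucky, except with probability $\exp(-d)$.

A main page is unlucky with probability at most $3g\exp(-B/(12g))\le1/8$. Changing one draw changes the number of unlucky main pages by at most one. By McDiarmid's inequality, more than a quarter of them are unlucky with probability at most
$$\exp\Big(-\frac{2(12d^3/8)^2}M\Big)=\exp\Big(-\frac{3d^3}{2B}\Big)\le\exp(-d).$$

**Insertions succeed.** Fix task choices for which neither bad event occurs in any epoch. In each epoch, including the first, all overflow and stash pages of the receiving bank are then open. So are at least $3M$ of its $4M$ main slots. At least half of the main slots are thus open and empty at every moment.

Fix an epoch, and reveal its indices' main slot choices in order of first occurrence. Each index finds no usable main slot with conditional probability at most $2^{-t}$. The probability that at least $d$ indices do so is at most
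$$\binom Md2^{-td}\le2^{-d},$$
because $M\le S$ and $t\ge\log^{3/8}n\ge\log(2S)$.

Now condition on the main slot choices, with fewer than $d$ indices overflowing. Reveal their overflow choices in order. Fewer than $d$ of the $Bd^2$ overflow slots are occupied. So each index finds all its choices occupied with conditional probability at most $d^{-t}$. This is the masking estimate of [GGJZ], adapted to one slot per item. The probability that at least $t$ indices reach the stash is at most
$$\binom dt\,d^{-t^2}\le d^{-t^2/2}\le n^{-C^2/10},$$
using $\log d\ge\frac15\log S$. Otherwise the stash holds all remaining indices.

There are at most $n^c$ epochs. The total failure probability is at most $n^c(3\cdot2^{-d}+n^{-C^2/10})$, which is below $n^{-c'}$ for large $C$. ∎

Theorem 2 follows from Lemmas 8 and 9, taking $t=\lceil C\sqrt{\log n/\log S}\rceil$ in part (a).

Free access to many coins is not essential. There are only $2^{\mathrm{poly}(n)}$ pairs of a stream and a query. By Newman's sampling argument [New], a fixed list of $\mathrm{poly}(n)$ coin outcomes suffices, at the cost of doubling the failure bound. A random position in this list fits in $O(1)$ cells.

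## 6. Proof of Corollary 4

The lower bounds follow from Theorems 1 and 3, since $\lambda=O(\log S)$.

For the upper bounds, use CountSketch [CCF] with $r$ hash tables of $\kappa$ counters each. By Chebyshev's inequality, one table estimates a given $v_i$ within $\|v\|_2/8$, except with probability $O(1/\kappa)$. The same failure bound holds for estimating $\|v\|_2$ within a factor $1\pm1/4$ [TZ]. The median over the tables therefore fails with probability $(O(1/\kappa))^{r/2}$. If all $n$ coordinate estimates are accurate, the largest in absolute value identifies a valid heavy hitter.

Take $\kappa=\lfloor\sqrt S\rfloor$. Then $r=O(1+\log(1/\delta)/\log S)$ suffices for point query and $\ell_2$ estimation, and $r=O(\log n/\log S)$ suffices for heavy hitter. This gives the linear column of the table, and the first term of the minimum in the other column.

For the remaining bounds, take $\kappa$ to be a large constant and $r=O(\log n)$. The sketch is then a $\{0,\pm1\}$ matrix with $O(\log n)$ rows, and Theorem 2(a) applies. ∎

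**Scope.** As in [LNN], update time counts memory probes. Theorem 2 does not claim the same number of word-RAM operations. The lower bounds hold for every $S$, while the matching nonlinear algorithm is proved only in the stated range. We do not claim tight bounds for entropy or for other norms. The complexity of adaptive updates remains open.
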